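\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\PV}{PV}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the ill-posedness of the triple deck model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the theorem of Dietert and G\'erard-Varet \cite{DGV} on
  eigenmodes of the linearized triple deck system whose growth rate is
  proportional to the tangential frequency. In a space with a steep
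  polynomial weight, the viscous resolvent problem turns out to be coercive.
  The eigenmodes then follow from one energy inequality and a weak limit,
  with no boundary layer analysis. We also show that the instability
  criterion of \cite{DGV} requires a non-degeneracy condition, which is used
  tacitly there and without which the statement is false. Our construction
  yields the eigenmodes for every monotonic shear flow that has them.
\end{abstract}

\section{Introduction}

The subject of this paper is the high frequency instability of the triple
deck system
\begin{equation} \label{TD} \tag{TD}
\begin{aligned}
  \pa_t u + u \pa_x u + v \pa_z u - \pa_z^2 u + \pa_x |\pa_x| A & = 0, \\
  \pa_x u + \pa_z v & = 0, \\
  u|_{z=0} = v|_{z=0} = 0, \qquad \lim_{z \to \infty} (u - z) & = A.
\end{aligned}
\end{equation}
Here $(u,v)(t,x,z)$, with $x \in \R$ and $z \in \R_+ := [0,\infty)$, is the
velocity in the viscous sublayer of a boundary layer close to separation.
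In the Prandtl equation the pressure is given, whereas here it equals
$|\pa_x| A$, and the displacement $A(t,x)$ is one of the unknowns. A
derivation can be found in \cite{DGV}.

\medskip \noindent
Inviscid short wave instabilities of such flows were studied formally and
numerically by Smith and Bodonyi \cite{SB} and by Tutty and Cowley
\cite{TC}. On the rigorous side, Iyer and Vicol \cite{IV} solved \eqref{TD}
locally in time for data analytic in $x$. Dietert and G\'erard-Varet
\cite{DGV} showed that one cannot expect better in general: around suitable
monotonic shear flows, the linearized system has modes of frequency $k$ that
grow at least like $e^{\sigma k t}$, with $\sigma > 0$. For concave shear
flows, in contrast, G\'erard-Varet, Iyer and Maekawa \cite{GIM} obtained
linear well-posedness in the Gevrey class $3/2$.

\medskip \noindent
The only proof of the instability theorem that we know of is the original
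one. It follows the scheme of Dalibard, Dietert, G\'erard-Varet and Marbach
\cite{DDGM} for the Interactive Boundary Layer model, and most of it deals
with the passage from $k = \infty$ to finite $k$. As the shear flow is
unbounded, the resolvent bounds of \cite{DDGM} are not available. They are
replaced in \cite{DGV} by a change of unknown taken from the Gevrey theory of
the Prandtl equation \cite{DGVPrandtl}, followed by estimates at two levels
of regularity, each with its own adjoint problem. A truncation of the shear
flow then gives holomorphy in the spectral parameter, and a boundary layer
corrector gives convergence as $k \to \infty$.

\medskip \noindent
We show that all these steps can be avoided. If the velocity is measured with
the weight $(1+z)^m$, Hardy's inequality makes the nonlocal term of size
$O(1/m)$ relative to the transport term. For large $m$ the problem is
therefore coercive. This is a polynomial version of the classical use of
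exponential weights to make a Volterra operator small \cite{Bie}. Along the
way we correct the statement of the theorem in a borderline case.

\section{Results and strategy of proof}

We keep the setting of \cite{DGV}. The shear flow is $V_s(z) = z + U_s(z)$,
where $U_s$ is smooth and $U_s(0) = 0$. For some $A_s \in \R$, the function
$U_s - A_s$ and its derivatives have fast decay, meaning that they are
$O(z^{-j})$ at infinity for all $j$. Throughout the paper,
\[
  V_s' > 0 \text{ on } \R_+, \qquad \text{so that} \qquad
  c_0 := \inf V_s' \in (0,1].
\]
The linearization of \eqref{TD} at $(V_s,0)$ is
\begin{equation} \label{LTD} \tag{LTD}
\begin{aligned}
  \pa_t u + V_s \pa_x u - V_s' \, \pa_x \int_0^z u
  + \pa_x |\pa_x| A - \pa_z^2 u & = 0, \\
  u|_{z=0} = 0, \qquad \lim_{z \to \infty} u & = A,
\end{aligned}
\end{equation}
and we seek smooth solutions
\begin{equation} \label{modes}
  u = e^{ik(x - \mu_k t)} \, \hat u_k(z), \qquad
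  A = \frac1k \, e^{ik(x - \mu_k t)}, \qquad k \gg 1 .
\end{equation}
Their growth rate is $k \Im \mu_k$. We write $\C_+ = \{\Im \mu > 0\}$ and
use the inviscid dispersion function of \cite{DGV},
\begin{equation} \label{Phi}
  \Phi_\infty(\mu) := \mu \int_0^\infty \frac{\mathrm{d} z}{(V_s(z) - \mu)^2},
  \qquad \mu \in \C \setminus \R_+ .
\end{equation}
As in \cite{DDGM,DGV}, the eigenvalues will be zeroes of holomorphic
functions. There are three steps.
\begin{enumerate}
\item We count the zeroes of $\Phi_\infty$ in $\C_+$ by a winding number, in
  the manner of Penrose \cite{Pen}. This is the argument of \cite{DGV}, with
  a shorter treatment of the boundary behaviour.
\item For finite $k$, we solve the mode equation with all boundary conditions
  but one, by the Lax--Milgram lemma. The remaining condition reads
  $\Phi_k(\mu) = 0$, with $\Phi_k$ holomorphic.
\item Up to a constant, $\Phi_k$ is the integral of the solution found in
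  step 2. Weak convergence is thus enough to get $\Phi_k \to \Phi_\infty$,
  and the zeroes of $\Phi_\infty$ persist.
\end{enumerate}
This leads to the following theorem.

\begin{thm}[\textbf{Ill-posedness below analytic regularity}] \label{main}
  Define $g$ on $\R_+$ by $g \circ V_s = V_s''/(V_s')^3$, and suppose that
  $g$ is strictly monotone near each of its positive zeroes. Set
  \begin{gather*}
    P(a) := -\frac{1}{V_s'(0)} + a \PV \int_0^\infty \frac{g(s)}{a-s} \dd s, \\
    n_\pm := \operatorname{card} \big\{ a > 0 : \ g(a) = 0, \ P(a) > 0, \
    \pm g \text{ strictly increasing near } a \big\}.
  \end{gather*}
  Then $n_+$ and $n_-$ are finite. If $n_+ - n_- \neq 0$ and
  \begin{equation} \label{ND} \tag{ND}
    g \text{ and } P \text{ have no common positive zero},
  \end{equation}
  then \eqref{LTD} has a solution of the form \eqref{modes} for every large
  $k$, with $\liminf_{k \to \infty} \Im \mu_k > 0$. Moreover, there are
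  shear flows that meet all these conditions.
\end{thm}

This is \cite[Theorem 1]{DGV}, except that \eqref{ND} is not written there.
The condition says that the curve traced by the boundary values of
$\Phi_\infty$ avoids the origin. It is used tacitly at the end of
\cite[Section 3.2]{DGV}, where the crossing number of this curve is
identified with that of nearby curves. The next result shows that it cannot
be dropped, and decides the cases where it fails.

\begin{thm}[\textbf{Sharpness}] \label{sharp}
  \leavevmode
  \begin{enumerate}
  \item[(i)] System \eqref{LTD} has solutions \eqref{modes} with
    $\liminf_{k \to \infty} \Im \mu_k > 0$ if and only if $\Phi_\infty$ has
    a zero in $\C_+$. No hypothesis on $g$ is needed for this.
  \item[(ii)] There is a shear flow with $n_- = 1$ and $n_+ = 0$ which meets
    all hypotheses of Theorem~\ref{main} except \eqref{ND}, and for which no
    such solutions exist.
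  \end{enumerate}
\end{thm}

Section~\ref{sec:inf} contains step 1, Section~\ref{sec:fin} steps 2 and 3,
and Section~\ref{sec:ex} the examples. Together they prove
Theorem~\ref{main} and the ``if'' part of Theorem~\ref{sharp}(i). The ``only
if'' part is in Appendix~\ref{app}, and plays no role in
Theorem~\ref{main}.

\medskip \noindent
We rely on textbook results only. Among them is Vitali's theorem: a uniformly
bounded, pointwise convergent sequence of holomorphic functions converges
locally uniformly. We also use Hurwitz's theorem: if holomorphic functions
$F_n$ converge locally uniformly on a connected open set to
$F \not\equiv 0$, then each zero of $F$ is a limit of zeroes of $F_n$.

\section{The spectral problem at infinite frequency} \label{sec:inf}

\subsection{Reduction}

Let $\psi(z) = \int_0^z \hat u_k$ and $\mu = \mu_k$. Dividing \eqref{LTD} by
$ik$, we see that \eqref{modes} is a solution if and only if
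\begin{equation} \label{EV}
\begin{gathered}
  \M \psi := (V_s - \mu) \psi' - V_s' \psi - \frac{1}{ik} \psi''' = -1, \\
  \psi(0) = 0, \qquad \psi'(0) = 0, \qquad
  \lim_{z \to \infty} \psi'(z) = \frac1k .
\end{gathered}
\end{equation}
At $k = \infty$, and for $\mu \in \C_+$, the differential equation becomes
\begin{equation} \label{inviscid}
  (V_s - \mu) \psi' - V_s' \psi = -1, \qquad \text{that is} \qquad
  \Big( \frac{\psi}{V_s - \mu} \Big)' = - \frac{1}{(V_s - \mu)^2} .
\end{equation}
Integration over $\R_+$ shows that
\begin{equation} \label{trace}
  -\psi(0) = \Phi_\infty(\mu)
  \quad \text{for every bounded solution $\psi$ of \eqref{inviscid}}.
\end{equation}

\subsection{Zeroes of the dispersion function}

\begin{proposition} \label{prop:count}
  Suppose that $g$ is strictly monotone near each of its positive zeroes.
  Then $n_\pm$ are finite. Under \eqref{ND}, the function $\Phi_\infty$ has
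  exactly $n_- - n_+$ zeroes in $\C_+$, counted with multiplicity.
\end{proposition}

We begin with the boundary values, for which the hypothesis on $g$ is not
needed.

\begin{lemma} \label{lem:boundary}
  The function $\Phi_\infty$ extends continuously from $\C_+$ to
  $\overline{\C_+}$, and tends to $-1$ at infinity in $\overline{\C_+}$.
  It is real and negative on $(-\infty,0]$, and
  $\Phi_\infty(a) = P(a) - i \pi a g(a)$ for $a > 0$.
\end{lemma}

\begin{proof}
  Let $f$ be the derivative of the inverse function of $V_s$. Then
  $f' = -g$, $f(0) = 1/V_s'(0)$ and $f(\infty) = 1$. Substituting
  $s = V_s(z)$ in \eqref{Phi} and integrating by parts, we get
  \begin{equation} \label{cauchy}
    \Phi_\infty(\mu) = -f(0) + \mu \int_0^\infty \frac{g(s)}{\mu - s} \dd s
    = -1 + \int_\R \frac{h(s)}{\mu - s} \dd s,
    \qquad h(s) := s g(s) 1_{s > 0}.
  \end{equation}
  The function $h$ is Lipschitz and lies in $L^1 \cap H^1(\R)$, so that
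  $\hat h(t) = \int e^{-ist} h(s) \dd s$ is integrable. By Fubini's theorem,
  \[
    \Phi_\infty(\mu) = -1 - i \int_0^\infty e^{i \mu t} \, \hat h(t) \dd t,
    \qquad \mu \in \C_+ .
  \]
  The last integral is continuous on $\overline{\C_+}$, and it vanishes at
  infinity there by the Riemann--Lebesgue lemma. For $a \in \R$, the Plemelj
  formula gives
  \[
    \Phi_\infty(a) = -1 + \PV \int_\R \frac{h(s)}{a-s} \dd s - i \pi h(a).
  \]
  This equals $P(a) - i\pi a g(a)$ if $a > 0$, and $-f(0) < 0$ if $a = 0$.
  For $a < 0$, the sign is read off \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
  By the lemma, the set
  \[
    E := \{ a \in \R : \Phi_\infty(a) \in [0,\infty) \}
    = \{ a > 0 : g(a) = 0, \ P(a) \ge 0 \}
  \]
  is compact. Its points are isolated by the hypothesis on $g$. Hence $E$ is
  finite, and so are $n_\pm$.

  Under \eqref{ND}, $\Phi_\infty$ has no real zero. Take $R$ such that
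  $|\Phi_\infty + 1| < 1$ for $|\mu| \ge R$. By the argument principle, the
  number of zeroes in $\C_+$ is the winding number about $0$ of
  $\Phi_\infty$ along the boundary of $\C_+ \cap \{|\mu| < R\}$. This curve
  meets the positive real axis exactly when $\mu \in E$. As
  $\Im \Phi_\infty(a) = -\pi a g(a)$, it crosses upwards at the $n_-$ points
  where $g$ decreases, and downwards at the $n_+$ points where $g$
  increases. The winding number is thus $n_- - n_+$.
\end{proof}

\section{Persistence at finite frequency} \label{sec:fin}

In this section, $D$ is any open disc with $\overline D \subset \C_+$.

\subsection{Resolvent estimate}

We set
\[
  \|w\|_j^2 := \int_0^\infty (1+z)^j |w|^2 \dd z, \qquad
  Iw(z) := \int_z^\infty w .
\]
For $m \ge 1$, let $H_m$ be the Hilbert space of functions
$w \in H^1_0(0,\infty)$ with $\|w\|_{m+1}^2 + \|w'\|_m^2 < \infty$. The
subspace $C_c^\infty(0,\infty)$ is dense in it. We study the operator
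\[
  L w := \M(-Iw) = (V_s - \mu) w + V_s' \, Iw - \frac{1}{ik} w'' .
\]

\begin{proposition} \label{prop:res}
  There are $m, k_0, C \ge 1$, depending only on $V_s$ and $D$, with the
  following property. If $\mu \in D$, $k \ge k_0$ and
  $\|F\|_{m-1} < \infty$, then $Lw = F$ has a unique solution $w \in H_m$,
  and
  \begin{equation} \label{bound}
    \|w\|_{m+1} \le C \|F\|_{m-1} .
  \end{equation}
  The solution operator $F \mapsto w$ is holomorphic in $\mu \in D$.
\end{proposition}

\begin{proof}
  Let $\rho = (1+z)^m$. For $w \in C_c^\infty(0,\infty)$, an integration by
  parts gives
  \[
    m \|Iw\|_{m-1}^2 = \int_0^\infty \rho' |Iw|^2
    = -|Iw(0)|^2 + 2 \Re \int_0^\infty \rho \, \overline{w} \, Iw
    \le 2 \|Iw\|_{m-1} \|w\|_{m+1} .
  \]
  This is Hardy's inequality, which extends to $H_m$ by density:
  \begin{equation} \label{hardy}
    \|Iw\|_{m-1} \le \frac2m \|w\|_{m+1} .
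  \end{equation}
  It follows that the sesquilinear form
  \[
    B(w,\varphi) := \int_0^\infty \big( (V_s - \mu) w + V_s' \, Iw \big)
    \rho \overline\varphi
    + \frac{1}{ik} \int_0^\infty w' (\rho \overline\varphi)'
  \]
  is bounded on $H_m$. For $w \in H_m$, the equation $Lw = F$ is equivalent
  to $B(w,\varphi) = \int_0^\infty F \rho \overline\varphi$ for all
  $\varphi \in H_m$.

  Choose $b \ge 1$ with $b \Im \mu - \Re \mu \ge 1$ on $D$, and let
  $\zeta = 1 + ib$. Then
  \[
    \Re \big( \zeta (V_s - \mu) \big) \ge V_s + 1 \ge c_0 (1+z), \qquad
    \Re \frac{\zeta}{ik} = \frac bk \ge \frac1k .
  \]
  With \eqref{hardy} and $\rho' \le m \rho$, we obtain
  \begin{align*}
    \Re \big( \zeta B(w,w) \big)
    & \ge \Big( c_0 - \frac{2 |\zeta| \sup V_s'}{m} \Big) \|w\|_{m+1}^2
      + \frac1k \|w'\|_m^2 - \frac{m |\zeta|}{k} \|w'\|_m \|w\|_{m+1} \\
    & \ge \Big( c_0 - \frac{2 |\zeta| \sup V_s'}{m}
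      - \frac{m^2 |\zeta|^2}{2k} \Big) \|w\|_{m+1}^2
      + \frac{1}{2k} \|w'\|_m^2 .
  \end{align*}
  We fix first $m$, then $k_0$, so that the last parenthesis is at least
  $c_0/2$ for $k \ge k_0$. Then $\zeta B$ is coercive, and the Lax--Milgram
  lemma gives existence and uniqueness. The choice $\varphi = w$ gives
  \eqref{bound} with $C = 2|\zeta|/c_0$. Finally, $B$ defines an invertible
  operator from $H_m$ to its antidual. This operator is affine in $\mu$, so
  its inverse is holomorphic in $\mu$.
\end{proof}

\subsection{Conclusion}

Fix a smooth function $\chi$ equal to $0$ near $z = 0$ and to $1$ for
$z \ge 1$. Let $\ell = \chi \, (V_s - \mu)$. We look for $\psi$ in the form
\begin{equation} \label{ansatz}
  \psi = 1 + \frac{\ell}{k} - Iw, \qquad w \in H_m .
\end{equation}
Any such $\psi$ satisfies $\psi'(0) = 0$ and $\psi'(\infty) = 1/k$. Since
$\M 1 = -1 - U_s'$, the equation $\M \psi = -1$ becomes
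\begin{equation} \label{eq:w}
  L w = U_s' - \frac1k \M \ell, \qquad \text{where} \quad
  \M \ell = \chi' (V_s - \mu)^2 - \frac{1}{ik} \ell''' .
\end{equation}
The function $\M \ell$ is a polynomial in $\mu$, and equals $-U_s'''/(ik)$
for $z \ge 1$. Hence $\|\M \ell\|_{m-1}$ is bounded uniformly for
$\mu \in D$ and $k \ge k_0$. By Proposition~\ref{prop:res}, equation
\eqref{eq:w} has a unique solution $w_{\mu,k} \in H_m$. It is holomorphic in
$\mu$, uniformly bounded in $\|\cdot\|_{m+1}$, and smooth in $z$ by the
equation. The corresponding $\psi$ solves all of \eqref{EV} exactly when
\[
  \Phi_k(\mu) := -\psi(0) = \int_0^\infty w_{\mu,k} \dd z - 1
\]
vanishes.

\begin{proposition} \label{prop:conv}
  The functions $\Phi_k$ are holomorphic in $D$, and they converge to
  $\Phi_\infty$ locally uniformly in $D$ as $k \to \infty$.
\end{proposition}

Let us first deduce the instability. Suppose that $\Phi_\infty$ has a zero
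$\mu_\infty \in \C_+$. By Proposition~\ref{prop:count}, this is so under the
hypotheses of Theorem~\ref{main}. Take $D$ centred at $\mu_\infty$. As
$\Phi_\infty \not\equiv 0$ by Lemma~\ref{lem:boundary}, Hurwitz's theorem
gives, for all large $k$, a zero $\mu_k$ of $\Phi_k$, with
$\mu_k \to \mu_\infty$. We obtain solutions \eqref{modes} with
$\Im \mu_k \to \Im \mu_\infty > 0$. This proves Theorem~\ref{main} up to its
last sentence, as well as the ``if'' part of Theorem~\ref{sharp}(i).

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
  By the Cauchy--Schwarz inequality, $|Iw(z)| \le \|w\|_{m+1}$ for all
  $z \ge 0$. So the $\Phi_k$ are holomorphic and uniformly bounded in $D$,
  and by Vitali's theorem it is enough to prove pointwise convergence.

  Fix $\mu \in D$. Any sequence $k \to \infty$ has a subsequence along which
  $w_{\mu,k}$ converges to some $w$, weakly in the Hilbert space with norm
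  $\|\cdot\|_{m+1}$. Then $Iw_{\mu,k} \to Iw$ boundedly and at every point
  of $\R_+$, including $z = 0$. Moreover $k^{-1} w_{\mu,k}'' \to 0$ in the
  sense of distributions on $(0,\infty)$. Passing to the limit in
  \eqref{eq:w}, we find
  \[
    (V_s - \mu) w + V_s' \, Iw = V_s' - 1 .
  \]
  In other words, $1 - Iw$ is a bounded, absolutely continuous solution of
  \eqref{inviscid}. By \eqref{trace},
  $\Phi_k(\mu) \to Iw(0) - 1 = \Phi_\infty(\mu)$ along the subsequence. The
  limit does not depend on the subsequence, which ends the proof.
\end{proof}

\section{Examples} \label{sec:ex}

As in \cite{DDGM}, it is convenient to prescribe the inverse of the shear
flow. For $\theta > 0$, let $V_s$ be the inverse of the function
\[
  s \mapsto s + 4\theta - \theta (s^2 - 3s + 4) e^{-s},
\]
which vanishes at $0$ and has derivative
$f(s) = 1 + \theta (s^2 - 5s + 7) e^{-s} > 1$. Then $V_s' > 0$, and
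$U_s + 4\theta = \theta (V_s^2 - 3V_s + 4) e^{-V_s}$ decays exponentially
together with its derivatives. We have
\[
  g(s) = -f'(s) = \theta (s-3)(s-4) e^{-s} .
\]
This function has two zeroes, both simple. It decreases near $3$ and
increases near $4$. By \eqref{cauchy},
\[
  P(3) = -1 + \theta \int_0^\infty s (4-s) e^{-s} \dd s = 2\theta - 1, \qquad
  P(4) = -1 + \theta \int_0^\infty s (3-s) e^{-s} \dd s = \theta - 1 .
\]
For $\frac12 < \theta < 1$, condition \eqref{ND} holds, $n_- = 1$ and
$n_+ = 0$. The proof of Theorem~\ref{main} is now complete.

\medskip \noindent
The same family contains the borderline example. Write $\Phi_\infty^\theta$
for its dispersion function. For $\theta > 1$, condition \eqref{ND} holds and
$n_- = n_+ = 1$, so $\Phi_\infty^\theta$ has no zero in $\C_+$ by
Proposition~\ref{prop:count}. By \eqref{cauchy},
$\Phi_\infty^\theta + 1 = \theta (\Phi_\infty^1 + 1)$. Letting
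$\theta \downarrow 1$, we see from Hurwitz's theorem that $\Phi_\infty^1$ has
no zero in $\C_+$ either. Yet for $\theta = 1$ we have $P(3) = 1$ and
$P(4) = 0$, hence $n_- = 1$ and $n_+ = 0$. Part (ii) of Theorem~\ref{sharp}
therefore follows from part (i).

\appendix

\section{Necessity of an inviscid zero} \label{app}

We prove the ``only if'' part of Theorem~\ref{sharp}(i). The main point is to
exclude eigenvalues $\mu_k$ that escape to infinity. We use the vorticity
equation with its Neumann condition, as in \cite{GIM}.

\begin{proposition} \label{prop:nec}
  Let $\delta > 0$. Suppose that, along a sequence $k \to \infty$, problem
  \eqref{EV} has solutions $(\mu_k,\psi_k)$ with $\Im \mu_k \ge \delta$.
  Then $(\mu_k)$ is bounded, and its limit points are zeroes of
  $\Phi_\infty$.
\end{proposition}

Let $\langle z \rangle = (1+z^2)^{1/2}$ and
$[\eta]_j = \sup_{z \ge 0} \langle z \rangle^j |\eta(z)|$. We need a maximum
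principle.

\begin{lemma} \label{lem:max}
  Let $j \ge 0$, $\Im \mu \ge \delta > 0$, and let $k$ be large in terms of
  $j$ and $\delta$. If $\eta \in C^2(\R_+)$ grows at most polynomially and
  \begin{equation} \label{eq:eta}
    (V_s - \mu) \eta - \frac{1}{ik} \eta'' = G, \qquad \eta'(0) = 0,
  \end{equation}
  with $[G]_j < \infty$, then $[\eta]_j \le 2 \delta^{-1} [G]_j$.
\end{lemma}

\begin{proof}
  For $\tau > 0$, let
  $p = 2\delta^{-1} [G]_j \langle z \rangle^{-j} + \tau \cosh z$. Then
  $p'(0) = 0$, $|G| \le \delta p/2$, and $p'' \le k \delta p/2$ for large
  $k$. If $|\eta| - p$ takes a positive value, it has a positive maximum at
  some $z_0 \ge 0$. It is $C^2$ near $z_0$, and its derivative vanishes at
  $z_0$ even if $z_0 = 0$. So $|\eta|'' \le p''$ at $z_0$. But at this point
  \eqref{eq:eta} gives
  \[
    |\eta|'' \ge \frac{\Re (\eta'' \overline\eta)}{|\eta|}
    \ge k \big( \delta |\eta| - |G| \big) > \frac{k \delta p}{2} \ge p'' ,
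  \]
  a contradiction. Hence $|\eta| \le p$, and we let $\tau \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
  We take $k$ large and drop it from the notation. Constants $C$ depend only
  on $V_s$ and $\delta$.

  \medskip \noindent
  \emph{Behaviour at infinity.} As $\psi'$ is bounded, \eqref{EV} shows that
  $\psi$ and $\omega := \psi''$ grow at most polynomially. Differentiating
  \eqref{EV}, and evaluating it at $z = 0$, we get
  \[
    (V_s - \mu) \omega - \frac{1}{ik} \omega'' = U_s'' \psi, \qquad
    \omega'(0) = ik .
  \]
  Let $\kappa$ be the principal square root of $-ik\mu$, so that
  $\Re \kappa \ge |\kappa|/\sqrt2 \ge 1$. Let
  $\beta = -ik \kappa^{-1} e^{-\kappa z}$. Then $\eta := \omega - \beta$
  solves \eqref{eq:eta} with $G = U_s'' \psi - V_s \beta$, which has fast
  decay. By Lemma~\ref{lem:max}, for each fixed $j$ we have
  $[\omega]_j < \infty$ once $k$ is large. In particular
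  $N := \int_0^\infty z |\omega| \dd z$ is finite,
  $\psi' = 1/k + O(z^{-2})$, and
  \begin{equation} \label{psi}
    \psi(z) = \frac zk - \int_0^\infty \min(y,z) \, \omega(y) \dd y .
  \end{equation}
  Equation \eqref{EV} now shows that $\omega'$ has a limit at infinity. This
  limit is $0$ because $\omega$ is bounded, and we find
  \begin{equation} \label{far}
    \lim_{z \to \infty} \Big( \psi - \frac zk \Big) = 1 + \frac{A_s - \mu}{k},
    \qquad \text{whence} \qquad |k + A_s - \mu| \le kN .
  \end{equation}

  \medskip \noindent
  \emph{The eigenvalues are bounded.} We have $|\psi| \le z/k + N$ by
  \eqref{psi}, and $[V_s \beta]_4 \le Ck/|\kappa|^2 = C/|\mu|$. So by
  Lemma~\ref{lem:max},
  \[
    [G]_4 + [\eta]_4 \le C \Big( N + \frac1k + \frac{1}{|\mu|} \Big).
  \]
  Write \eqref{eq:eta} as $-\eta'' + \kappa^2 \eta = ik (G - V_s \eta)$.
  After even reflection, $\eta$ is the convolution of $G - V_s \eta$ with
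  $ik (2\kappa)^{-1} e^{-\kappa |z|}$. This kernel has norm at most
  $C/|\mu|$ in $L^1(\langle z \rangle^3 \mathrm{d} z)$. Hence
  $\int_0^\infty z |\eta| \le [\eta]_3 \le C |\mu|^{-1} ([G]_4 + [\eta]_4)$.
  Since also
  \[
    \int_0^\infty z |\beta| \le 2 k^{-1/2} |\mu|^{-3/2}
    \le \frac{1}{|\mu|} \Big( \frac1k + \frac{1}{|\mu|} \Big),
  \]
  we arrive at $N \le C |\mu|^{-1} (N + k^{-1} + |\mu|^{-1})$. Suppose that
  $|\mu| \to \infty$ along a subsequence. Then $N$ can be absorbed on the
  left, and \eqref{far} gives
  \[
    \delta \le |k + A_s - \mu|
    \le \frac{C}{|\mu|} \Big( 1 + \frac{k}{|\mu|} \Big).
  \]
  The right-hand side is $o(k)$, so $\mu/k \to 1$. But then the right-hand
  side tends to $0$, a contradiction.

  \medskip \noindent
  \emph{Limit points.} Let $\mu_k \to \mu_*$ along a subsequence, and apply
  Section~\ref{sec:fin} with a disc $D$ centred at $\mu_*$. For large $k$ we
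  have $[\omega]_{m+3} < \infty$, so $w := \psi' - \ell'/k$ lies in $H_m$.
  By \eqref{far}, $\psi - 1 - \ell/k$ vanishes at infinity. Hence $\psi$ has
  the form \eqref{ansatz}, and $w$ solves \eqref{eq:w}. By uniqueness
  $w = w_{\mu_k,k}$, so that $\Phi_k(\mu_k) = -\psi(0) = 0$.
  Proposition~\ref{prop:conv} then yields $\Phi_\infty(\mu_*) = 0$.
\end{proof}

\end{document}
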